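# Localization for quasi-periodic operators with Gevrey hopping: a short proof without Green's functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of Y. Shi's theorem that multi-frequency quasi-periodic operators on $\mathbb Z^d$, with analytic potential and small Gevrey hopping, have pure point spectrum. The multi-scale induction follows a single scalar, a least singular value, and uses a maximum principle in place of Green's function estimates. Shi's theorems on the dual operator follow in a few lines each.

## 1. Introduction

Write $|\cdot|$ for the maximum norm and $\operatorname{mes}$ for Lebesgue (outer) measure. Let $\Lambda_L=\{n\in\mathbb Z^d:|n|\le L\}$. Products such as $n\omega=(n_1\omega_1,\dots,n_d\omega_d)$ and fractional parts $\{n\omega\}$ are taken coordinatewise. A *coordinate circle* in $\mathbb T^d$ is obtained by fixing all coordinates but one.

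Let $f:\mathbb T^d\to\mathbb R$ be analytic and nonconstant on every coordinate circle. Let $v:\mathbb T^d\to\mathbb R$ satisfy $|\hat v_n|\le e^{-\rho|n|^\gamma}$, where $\rho>0$ and $0<\gamma\le1$. On $\ell^2(\mathbb Z^d)$ consider
$$H_x=\lambda T+f(x+n\omega)\delta_{nn'},\qquad T(n,n')=\hat v_{n-n'}.$$

**Theorem 1.** Let $0<\mu<\rho$ and $\varepsilon>0$. There is $\lambda_0=\lambda_0(d,\gamma,\rho,\mu,f,\varepsilon)>0$ such that for each $0\le\lambda\le\lambda_0$ there is a set $\Omega\subset\mathbb T^d$, with $\operatorname{mes}(\mathbb T^d\setminus\Omega)\le\varepsilon$, for which the following hold.

**(a)** For every $\theta\in\mathbb T^d$ and almost every $\omega\in\Omega$, the operator $H_\theta$ has pure point spectrum, and every eigenfunction satisfies $|\psi(n)|\le C_\psi e^{-\mu|n|^\gamma}$.

**(b)** For all $\omega\in\Omega$ and all $\theta$, we have $\operatorname{mes}(\operatorname{spec}H_\theta)\ge\max f-\min f-\varepsilon$.

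**(c)** Suppose $f(x)=g(x_1+\dots+x_d)$, with $g$ nonconstant and analytic on $\mathbb T$. For all $\omega\in\Omega$ and $y\in\mathbb T^d$, the operator
$$(\widehat H_yu)_\ell=\sum_{\ell'}\hat g_{\ell-\ell'}u_{\ell'}+\lambda v(y+\ell\omega)u_\ell\quad\text{on }\ell^2(\mathbb Z)$$
has no eigenvalues, and its spectrum has measure at least $\max g-\min g-\varepsilon$.

Part (a) is the main theorem of Shi [14, Theorem 1.1] at full strength. Part (c) contains his Theorems 1.2 and 1.3. The arbitrary rate $\mu<\rho$ and the bound on the measure are sharper than what is stated there.

### Previous work

For nearest-neighbour hopping, localization is due to Bourgain and Goldstein [4] for $d=1$, to Bourgain, Goldstein and Schlag [5] for $d=2$, and to Bourgain [3] for all $d$. Jitomirskaya, Liu and Shi [10] streamlined and generalized Bourgain's proof, allowing exponentially decaying hopping. Shi [14] adapted it to Gevrey hopping. Liu [13] gave a quantitative induction that assumes a sublinear bound on the number of resonances. The recent fixed-frequency results [6, 15] concern a one-dimensional phase and exponentially decaying hopping, so they do not cover (a).

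The simplest proof of (a) that we know is thus the combination of [3], [10] and [14]. It proves a large deviation theorem for Green's functions on a family of non-convex "elementary regions". It needs geometric covering arguments, several resolvent expansions, a matrix-valued Cartan theorem, and elimination lemmas resting on the Yomdin–Gromov parametrization. Both [10] and [14] refer to [3] for the elimination of frequencies and for the final localization argument.

### What is new

We keep Bourgain's general plan: find resonance-free annuli by discarding frequencies, use analyticity to improve a measure estimate, and exclude double resonances. We use none of the tools just listed, and no lemma from [3, 10, 14].

1. We measure resonance by the least singular value of $(H_x-E)1_{\Lambda_L}$. It involves no boundary condition and is monotone in $L$, so only cubes occur.
2. Decay of Green's functions is replaced by the statement that *every peak of an approximate solution is resonant*. One maximum principle (Lemma 7) replaces all the resolvent and covering lemmas, for every $\gamma\le1$.
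3. The measure estimate needs only an elementary bound for one scalar holomorphic function, a determinant divided by a constant.
4. Frequencies are eliminated by one proposition, a variant of [3, Lemmas 1.18 and 1.20]. We prove it using Brouwer's fixed point theorem in place of Yomdin–Gromov. The set $\Omega$ is chosen before the induction, which then runs at a fixed frequency.

The large deviation theorem for Green's functions [14, Theorem 3.1] is bypassed, not reproved.

Some ingredients have precedents elsewhere. Localized least singular values are used in the theory of limit operators [12], and semi-algebraic selections in work on the Kakeya problem [11]. A different multi-scale analysis without Green's functions, for random operators, is in [9]. The absence of eigenvalues in (c) uses Delyon's argument [7], as does [14]. The counting of intervals in (b) goes back to [2].

## 2. Eliminating frequencies

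In this section $C$ denotes constants that depend only on the dimensions involved. Subscripts on sets denote fibres. Cubes are closed and axis-parallel.

### Standard facts

A semi-algebraic set has *complexity at most* $B\ge2$ if it is a Boolean combination of sign conditions on at most $B$ real polynomials of degree at most $B$. The complexity of a function is that of its graph. We use three textbook facts.

**(S1)** A projection of a set of complexity $\le B$ has complexity $\le B^C$ (quantitative Tarski–Seidenberg; see [1, Chapter 14] or [2, Chapter 9]). Hence so does any set defined from such sets by a first-order formula of bounded length with arbitrary real constants.

**(S2)** If a function on $A\subset\mathbb R^q$ is semi-algebraic, then almost every point of $A$ has a neighbourhood, contained in $A$, on which the function is $C^1$ [8, Chapter 7].

**(S3)** The boundary of a semi-algebraic subset of $\mathbb R^q$ has dimension less than $q$, and semi-algebraic sets of dimension less than $q$ are null. The union of an $r$-parameter semi-algebraic family of sets of dimension $\le e$ has dimension $\le r+e$ [8, Chapter 4].

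Counting roots shows that a set of complexity $\le B$ meets any line in at most $B^C$ components.

We can also select a point from each nonempty fibre of a bounded set of complexity $\le B$, by a function of complexity $\le B^C$. In one variable, take the midpoint of the leftmost component. In several variables, choose the coordinates successively in this way. These rules are first-order, so (S1) applies.

**Lemma 2.** Let $A\subset[0,1]^q$ have complexity $\le B$, and let $0<h\le1$.

1. If $A$ is null, then $\operatorname{mes}(A+[-h,h]^q)\le B^Ch$.
2. The points $x\in A$ with $x+[-h,h]^q\not\subset A$ form a set of measure $\le B^Ch$.

*Proof.* For (1), thicken $A$ in one coordinate direction at a time. At each step, every line in that direction meets the current set in at most $B^C$ components, and each grows by at most $2h$. Apply Fubini. For (2), apply (1) to $\partial A$. ∎

### One resonance

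**Lemma 3.** Let $S\subset[0,1]^q\times[0,1]^q$ have complexity $\le B$, and suppose that no fibre $S_\omega$ contains a cube of side $h\le1$. For $1\le K\le N$,
$$\operatorname{mes}\{\omega:\ \{n\omega\}\in S_\omega\text{ for some }n\in\mathbb Z^q\text{ with all }K\le|n_j|\le N\}\le B^C(K^{-1}+N^{2q}h).$$

*Proof.* The set in question is covered by at most $(3N)^{2q}$ sets
$$A^{n,l}=\{\omega:(\omega,n\omega-l)\in S\},\qquad l\in\mathbb Z^q,\ |l|\le N,$$
each of complexity $\le B$. By Lemma 2, after discarding measure $B^CN^{2q}h$ we may assume that $\omega+[-h,h]^q\subset A^{n,l}$ for some $n,l$. Taking $x=n\omega-l$ and $a_j=1/n_j$, we see that $\omega$ belongs to
$$A=\{\omega:\ \exists x\in[0,1]^q\ \ \exists a\in[-\tfrac1K,\tfrac1K]^q\ \ \forall t\in[-h,h]^q,\ \ (\omega+at,\,x+t)\in S\}.$$
This set does not depend on $n$ and has complexity $\le B^C$. It suffices to show that $\operatorname{mes}A\le B^C/K$.

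Select witnesses $x(\omega),a(\omega)$ of complexity $\le B^C$. Let $U$ be the set of interior points of $A$ near which $a$ is continuous and $x$ is $K/2$-Lipschitz. It too has complexity $\le B^C$.

On a line in direction $j$, the function $x_i$ takes each value in $[0,1]$ at no more than $B^C$ isolated points. By change of variables and Fubini, $\int_A|\partial_jx_i|\le B^C$. By (S2), at almost every point of $A\setminus U$ some $|\partial_jx_i|$ is at least $K/(2q)$. Hence $\operatorname{mes}(A\setminus U)\le B^C/K$.

Suppose $U$ contains a cube $Q=\omega_0+[-h/K,h/K]^q$. Then $|x(\omega)-x(\omega_0)|\le h/2$ on $Q$. For any $\xi$ with $|\xi-x(\omega_0)|\le h/2$, the continuous map
$$\omega\longmapsto\omega_0-a(\omega)\,(\xi-x(\omega))$$
therefore sends $Q$ into itself. By Brouwer's theorem it has a fixed point $\omega$. With $t=\xi-x(\omega)$ we get
$$(\omega_0,\xi)=(\omega+a(\omega)t,\ x(\omega)+t)\in S.$$
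So $S_{\omega_0}$ contains a cube of side $h$, a contradiction. Thus $U$ contains no such cube $Q$, and Lemma 2 gives $\operatorname{mes}U\le B^C/K$. ∎

### Chains of resonances

Given integers $B,p\ge2$, put $R_\alpha=B^{p^\alpha}$ for $\alpha\ge0$. Call $n^1,\dots,n^m\in\mathbb Z^d$ a *chain* if there are a nonempty $I\subset\{1,\dots,d\}$ and numbers $Q_0,\dots,Q_m$ among the $R_\alpha$ such that, for every $i$,
$$|n^i_j|\le Q_0\quad(j\notin I),\qquad\qquad Q_{i-1}^p<|n^i_j|\le Q_i\quad(j\in I).$$

**Lemma 4.**

1. Every $n$ with $|n|>R_d$ is a chain of length one.
2. There is $J=J(d,m)$ such that any set meeting all the annuli $R_{\alpha-1}<|n|\le R_\alpha$, $1\le\alpha\le J$, contains a chain of length $m$.

*Proof.* (1) One of the $d$ intervals $(R_\alpha,R_{\alpha+1}]$, $0\le\alpha<d$, contains no $|n_j|$. Take $Q_0=R_\alpha$.

(2) Define the *level* of an integer $t$ as the least $\alpha$ with $|t|\le R_\alpha$. Being a chain is a condition on the levels of the coordinates, and this condition does not involve $B$ or $p$. A point of the $\alpha$-th annulus has one of finitely many level vectors, all with maximum $\alpha$.

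If no $J$ worked, a diagonal argument would give an infinite sequence of level vectors, the $\alpha$-th with maximum $\alpha$, containing no chain of length $m$. Pass to a subsequence along which each coordinate is constant or tends to infinity. The set $I$ of coordinates of the second kind is nonempty. Any $m$ sufficiently late and widely spaced terms then form a chain, a contradiction. ∎

The next proposition says that, for most frequencies, $m-1$ free parameters cannot produce $m$ resonances along a chain.

**Proposition 5.** Let $p\ge p_0(d,m)$, $N\ge B$ and $0<h\le1$. Let $S\subset[0,1]^d\times\mathbb R^{m-1}\times[0,1]^d$ have complexity $\le B$. For all $\omega$ outside a set of measure at most $B^{-1}+N^Ch^{1/(dm)}$, and for all $y\in\mathbb R^{m-1}$, the following holds. If $S_{\omega,y}$ contains no axis-parallel segment of length $h$, then
$$\{n\in\Lambda_N:\{n\omega\}\in S_{\omega,y}\}$$
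contains no chain of length $m$.

*Proof.* Delete from $S$ all fibres $S_{\omega,y}$ that contain such a segment. The complexity remains $\le B^C$.

Fix $I$ and put $q=|I|$. For $j\notin I$, freeze $\omega_j$ and the small coordinates $n^1_j,\dots,n^m_j$ of the chain. From now on, vectors have only the coordinates in $I$. Let $S^i$ be the slice of $S$ obtained by setting $x_j=\{n^i_j\omega_j\}$ for $j\notin I$. No fibre $S^i_{\omega,y}\subset[0,1]^q$ contains a cube of side $h$. Put
$$X^m=\{(\omega,x^1,\dots,x^m):\ \exists y\ \forall i,\ x^i\in S^i_{\omega,y}\}.$$
The fibre $X^m_\omega$ lies within distance $h$ of $\bigcup_y\prod_i\partial S^i_{\omega,y}$. By (S3), this union has dimension at most $(m-1)+m(q-1)<mq$. Lemma 2 gives
$$\operatorname{mes}X^m_\omega<\eta^{qm},\qquad\text{where }\eta=B^Ch^{1/(dm)}.$$
We may assume $\eta\le1$, since otherwise the proposition is trivial.

For $i=m,\dots,1$, let $X^{i-1}$ be the set of $(\omega,x^1,\dots,x^{i-1})$ over which the fibre of $X^i$ contains a cube of side $\eta$. These sets have complexity $\le B^C$. By Fubini, $\operatorname{mes}X^i_\omega<\eta^{qi}$ for $i\ge1$. In particular $X^0$ is empty.

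Suppose that $\omega$ admits a chain, and write $\xi^i(\omega)=(\omega,\{n^1\omega\},\dots,\{n^i\omega\})$. Then $\xi^m(\omega)\in X^m$ and $\xi^0(\omega)\notin X^0$. So for some $i$ the point $(\omega,\{n^i\omega\})$ lies in
$$S'=\{(\omega,x):\ \xi^{i-1}(\omega)\notin X^{i-1},\ \ (\xi^{i-1}(\omega),x)\in X^i\}.$$
By construction, no fibre of $S'$ contains a cube of side $\eta$.

Put $Q=Q_{i-1}\in[B,N]$. The integers entering the definition of $S'$ are the frozen coordinates and those of $n^1,\dots,n^{i-1}$. All are bounded by $Q$. So $S'$ has complexity $\le Q^C$, and there are at most $Q^C$ choices of $I$, $i$ and these integers. For each choice, Lemma 3 with $K=Q^p$ bounds the measure of the relevant $\omega$ by $Q^C(Q^{-p}+N^{2d}\eta)$.

Now integrate over the frozen $\omega_j$, and sum over the choices and over $Q=R_\alpha\le N$. Since $C$ does not depend on $p$, for $p\ge p_0$ the total is at most
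$$\sum_{\alpha\ge0}R_\alpha^{-2}+N^Ch^{1/(dm)}\le B^{-1}+N^Ch^{1/(dm)}.\qquad∎$$

## 3. Scales and the set of frequencies

Energies $E$ range over $\mathcal E=[-\|f\|_\infty-1,\|f\|_\infty+1]$. Define
$$s_L(x,E)=\min\{\|(H_x-E)\phi\|_2:\ \|\phi\|_2=1,\ \operatorname{supp}\phi\subset\Lambda_L\}.$$
The norm is taken over all of $\mathbb Z^d$, so $s_L$ is nonincreasing in $L$. It is $1$-Lipschitz in $E$, and Lipschitz in $x$ with a constant depending only on $f$. Its square is the least eigenvalue of the matrix $1_{\Lambda_L}(H_x-E)^21_{\Lambda_L}$ on $\ell^2(\Lambda_L)$.

For integers $b\ge2$ and $L_0$, put
$$L_{k+1}=L_k^b,\qquad\delta_k=e^{-L_k},\qquad\sigma_k=s_{L_{k+1}},\qquad\mu_k=\mu+2^{-k}(\rho-\mu).$$
Given $x$ and $E$, call a site $n$ **$k$-resonant** if $\sigma_k(x+n\omega,E)\le\delta_k$.

The exponent $b$ is fixed below in terms of $d$ and $\gamma$. Then $L_0$ is taken large in terms of $d,\gamma,\rho,\mu,f,\varepsilon$. We use repeatedly that any fixed power of $L_k$ is negligible compared with any fixed positive power of $1/\delta_{k-1}$. From now on, constants $C,c>0$ may depend on $d,\gamma,\rho,\mu,f$, but not on $k,L_0,\lambda,\omega,x,E$. Finally, choose $\lambda_0$ so that for $\lambda\le\lambda_0$,
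$$\lambda\|T\|\le\lambda\sum_ne^{-(\rho-\mu_1)|n|^\gamma}\le\delta_2.\tag{1}$$

**Semi-algebraic approximation.** Within the box $(\omega,x,E)\in[0,1]^d\times[0,2]^d\times\mathcal E$ there is a set $Z_k$, of complexity $\le L_{k+1}^{C_0}$ for an integer $C_0=C_0(d)$, such that
$$\{\sigma_k\le2\delta_k\}\subset Z_k\subset\{\sigma_k\le3\delta_k\}.\tag{2}$$

To see this, let $L=L_{k+1}$. Truncate the Fourier series of $f$ at order $CL_k$, and replace each exponential by its Taylor polynomial of degree $L^3$. This gives a real polynomial within $\delta_k/2$ of $f$ on $[-L-2,L+2]^d$. Using it in place of $f$ at the sites of $\Lambda_L$ turns $\sigma_k$ into a function $\tilde\sigma_k$ with $|\tilde\sigma_k-\sigma_k|\le\delta_k/2$. Take $Z_k=\{\tilde\sigma_k\le\frac52\delta_k\}$. Its complement is defined by the positive definiteness of a Hermitian matrix with polynomial entries. By Sylvester's criterion, this amounts to $|\Lambda_L|$ polynomial inequalities of degree $\le2L^3|\Lambda_L|$.

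**Choice of $b$.** Fix an even integer $p\ge2(d+4)/\gamma$ for which Proposition 5 holds with both $m=1$ and $m=d+2$. Put $J=J(d,d+2)$ and $b=(C_0+1)p^J$.

For $k\ge1$, consider two properties of $\omega$: a Wegner-type estimate and the existence of free annuli.

> **(W$_k$)** For every $E$ and every coordinate circle $\Gamma$,
> $$\operatorname{mes}\{x\in\Gamma:\sigma_k(x,E)\le6\delta_k\}<\delta_{k-1}^6.$$
>
> **(A$_k$)** For all $x,E$ there is an integer $R$ with $L_{k+1}\le R$ and $R^p\le L_{k+2}$ such that
> $$\sigma_k(x+n\omega,E)>2\delta_k\quad\text{whenever }R<|n|\le R^p.$$

**Lemma 6.** There is a set $\Omega$ with $\operatorname{mes}(\mathbb T^d\setminus\Omega)\le\varepsilon$ on which (W$_k$) implies (A$_k$) for every $k\ge1$.

*Proof.* Apply Proposition 5 with $m=d+2$ to
$$S=\{(\omega,(x,E),x'):\ x,x'\in[0,1]^d,\ (\omega,x+x',E)\in Z_k\},$$
taking $B=L_{k+1}^{C_0+1}$, $N=R_J=L_{k+2}$ and $h=\delta_{k-1}^6$. The exceptional set has measure at most $2/L_{k+1}$. Remove these sets for all $k$.

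If a remaining $\omega$ satisfies (W$_k$), then by (2) no fibre $S_{\omega,(x,E)}$ contains an axis-parallel segment of length $h$. Hence the set of $n\in\Lambda_N$ with $\sigma_k(x+n\omega,E)\le2\delta_k$ contains no chain of length $d+2$. By Lemma 4, it misses one of the annuli. ∎

We also remove from $\Omega$ the null set where $1,\omega_1,\dots,\omega_d$ are rationally dependent.

## 4. The induction

Fix $\omega\in\Omega$. Let $\psi:\mathbb Z^d\to\mathbb C$ be nonzero and *tempered*, that is, polynomially bounded. For $\nu>0$, call $l$ a **$\nu$-peak** of $\psi$ if
$$|\psi(l')|\le e^{\nu|l'-l|^\gamma}|\psi(l)|\quad\text{for all }l'.$$
A $\nu$-peak is also a peak for every larger rate. For any $n$, the function $l\mapsto e^{-\nu|l-n|^\gamma}|\psi(l)|$ attains its maximum. Every maximizer is a $\nu$-peak, by the triangle inequality for $|\cdot|^\gamma$. Translation by $l$ turns $H_x$ into $H_{x+l\omega}$, so we can always move a peak to the origin.

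Together with (W$_k$), we prove the following statement.

> **(P$_k$)** For all $x,E$ and all nonzero tempered $\psi$: if $l$ is a $\mu_k$-peak of $\psi$ and $\|(H_x-E)\psi\|_\infty\le\delta_k^2|\psi(l)|$, then $l$ is $k$-resonant.

**Lemma 7 (maximum principle).** Assume (P$_k$). Let $r\ge R\ge L_k$ be integers such that no site with $R<|l|\le r^2$ is $k$-resonant. Let $\psi$ be tempered, with a $\mu_{k+1}$-peak at $0$, with $|\psi(0)|=1$, and with $\|(H_x-E)\psi\|_\infty\le\tau$. Then
$$\max_{|n|=r}|\psi(n)|\le\beta\quad\text{and}\quad s_r(x,E)\le3|\Lambda_r|\beta,\qquad\text{where }\beta=\delta_k^{-2}\tau+e^{2\rho R^\gamma-\mu_kr^\gamma}.$$

*Proof.* We claim that
$$e^{-\mu_k|l-n|^\gamma}|\psi(l)|\le\beta\qquad\text{for all $l$ and all }|n|=r.\tag{3}$$
Fix $n$. It suffices to check (3) at a maximizer $l$, which is a $\mu_k$-peak. There are three cases.

- If $R<|l|\le r^2$, then $l$ is not resonant, so (P$_k$) gives $|\psi(l)|\le\delta_k^{-2}\tau$.
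- If $|l|\le R$, then $|\psi(l)|\le e^{\rho R^\gamma}$ and $|l-n|^\gamma\ge r^\gamma-R^\gamma$, which gives (3).
- If $|l|>r^2$, the left side of (3) is at most $\exp(\mu_kr^\gamma-(\mu_k-\mu_{k+1})r^{2\gamma})$. This is at most $e^{-\mu_kr^\gamma}$, because $(\mu_k-\mu_{k+1})L_k^\gamma\ge2\rho$.

Taking $l=n$ in (3) proves the first assertion.

For the second, let $\phi=1_{\Lambda_r}\psi$. Then $\|\phi\|_2\ge1$ and
$$(H_x-E)\phi=1_{\Lambda_r}(H_x-E)\psi+\lambda[T,1_{\Lambda_r}]\psi.$$
The first term has norm at most $|\Lambda_r|\tau\le|\Lambda_r|\beta$. The second has norm at most $\lambda\sum e^{-\rho|l-l'|^\gamma}|\psi(l)|$, summed over the pairs $(l,l')$ with exactly one member in $\Lambda_r$.

For such a pair, a shortest nearest-neighbour path from $l$ to $l'$ contains a point $n$ with $|n|=r$, and $|l-n|\le|l-l'|$. So (3) gives $e^{-\mu_k|l-l'|^\gamma}|\psi(l)|\le\beta$. By (1), the second term has norm at most $2|\Lambda_r|\beta$. ∎

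The only complex analysis we need is a crude form of Cartan's classical scalar estimate.

**Lemma 8.** Let $G$ be holomorphic in the unit disc, with $|G|\le1$ and $|G(0)|\ge e^{-M}$, where $M\ge1$. Then for $\tau>0$,
$$\operatorname{mes}\{t\in[-\tfrac14,\tfrac14]:|G(t)|\le\tau\}\le40M\tau^{1/(2M)}.$$

*Proof.* Divide $G$ by the Blaschke product of its zeros in $|z|<1/2$. The quotient $G_1$ satisfies $|G_1|\le1$. Evaluating at $0$ shows that there are at most $2M$ such zeros and that $|G_1(0)|\ge e^{-M}$. Harnack's inequality for $-\log|G_1|$ gives $|G_1|\ge e^{-3M}$ on $|z|\le1/4$.

Put $\eta=10\tau^{1/(2M)}$. We may assume $\eta\le1$. Outside a set of measure $4M\eta$, the point $t$ is at distance at least $\eta$ from these zeros. There $|G(t)|\ge e^{-3M}(\eta/2)^{2M}>\tau$. ∎

**Proposition 9.** For $\omega\in\Omega$, both (P$_k$) and (W$_k$) hold for all $k\ge1$.

*Proof.* **The start: (P$_1$), (W$_1$) and (W$_2$).** Let $\psi$ be as in (P$_1$), with its peak at $0$. The equation at $0$ and (1) give $|f(x)-E|\le\delta_1^2+\delta_2$. Testing with the unit vector at $0$ gives $\sigma_1(x,E)\le\delta_1^2+2\delta_2\le\delta_1$. This is (P$_1$).

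Choose $a>0$ such that $f$ is bounded and holomorphic for $|\operatorname{Im}z|<4a$. By non-degeneracy, the identity theorem and compactness, the maximum of $|f-E|$ on any coordinate arc of length $a$ is at least some $c>0$. Applying Lemma 8 around a point where this maximum is attained, we obtain
$$\operatorname{mes}\{x\in\Gamma:|f(x)-E|\le\tau\}\le C\tau^c$$
on every coordinate circle $\Gamma$. By (1),
$$\sigma_k(x,E)\ge\min_{|n|\le L_{k+1}}|f(x+n\omega)-E|-\delta_2.$$
So for $k=1,2$, the set in (W$_k$) has measure at most $C|\Lambda_{L_{k+1}}|(7\delta_k)^c<\delta_{k-1}^6$.

**The step.** Assume (P$_k$), (W$_k$) and (W$_{k+1}$). We prove (P$_{k+1}$) and (W$_{k+2}$). Fix $E$ and omit it from the notation.

By Lemma 6, (A$_k$) holds. Given $x$, take $R$ from (A$_k$) and put
$$r=R^{p/2},\qquad h=\delta_k^6.$$
By the Lipschitz bound, the annulus $R<|l|\le r^2$ is free of $k$-resonant sites for every phase $x'$ with $|x'-x|\le h$. Also $r^\gamma\ge R^{d+4}$ and $3|\Lambda_r|\le\delta_k^{-1}$. So if $\psi$ is as in Lemma 7 at such a phase $x'$, then
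$$s_r(x')\le\delta_k^{-3}\tau+e^{-R^{d+3}}.\tag{4}$$

*Proof of* (P$_{k+1}$). Move the peak to $0$, normalize, and use (4) with $x'=x$ and $\tau=\delta_{k+1}^2$. Since $r\le L_{k+2}$ and $R\ge L_{k+1}$, we get $\sigma_{k+1}(x)\le s_r(x)\le\delta_{k+1}$.

*Proof of* (W$_{k+2}$). Let $F$ be the set of phases $x'$ for which some $\psi$ satisfies
$$|\psi(0)|=\|\psi\|_\infty=1,\qquad\|(H_{x'}-E)\psi\|_\infty\le\delta_{k+2}^{1/2}.$$
If $\sigma_{k+2}(x')\le6\delta_{k+2}$, take a minimizer in the definition of $\sigma_{k+2}$ and divide it by its largest entry. This shows that $x'+n\omega\in F$ for some $|n|\le L_{k+3}$. It therefore suffices to prove
$$\operatorname{mes}(F\cap\Delta)\le h\,\delta_{k+1}^7\tag{5}$$
for every coordinate arc $\Delta$ of length $h$. Indeed, the set in (W$_{k+2}$) then has measure at most $2|\Lambda_{L_{k+3}}|\delta_{k+1}^7<\delta_{k+1}^6$.

Let $e_j$ be the direction of $\Delta$. By (W$_{k+1}$), there is $x\in\Delta$ with $\sigma_{k+1}(x)>\delta_{k+1}$. Take $R$ and $r$ for this $x$. Since $L_{k+2}\ge R^p$, (4) gives
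$$s_r\le2e^{-R^{d+3}}\quad\text{on }F\cap\Delta.\tag{6}$$

Put $D=|\Lambda_r|$ and $\eta=\delta_k^5$. The $D\times D$ matrix
$$P(z)=1_{\Lambda_r}(H_{x+4hze_j}-E)^21_{\Lambda_r}$$
is holomorphic in $|z|<1$, and $\|P(z)-P(0)\|\le Ch\le\eta$. Let $a_1\le\dots\le a_D$ be the eigenvalues of $P(0)$, and set
$$G(z)=\frac{\det P(z)}{\prod_i(a_i+\eta)}.$$
The $i$-th smallest singular value of $P(z)$ is at most $a_i+\eta$. Hence $|G|\le1$, and $|G(t)|\le s_r(x+4hte_j)^2/\eta$ for real $t$. By (6),
$$|G(t)|\le e^{-R^{d+3}}\quad\text{whenever }x+4hte_j\in F\cap\Delta.\tag{7}$$

It remains to bound $G(0)$ from below. First, $a_1=s_r(x)^2\ge\sigma_{k+1}(x)^2>\delta_{k+1}^2$.

Next, let $\phi\ne0$ be supported in $\Lambda_r\setminus\Lambda_R$. A point where $|\phi|$ is largest is a peak, and it is not $k$-resonant. So (P$_k$) gives
$$\|(H_x-E)\phi\|_2\ge\delta_k^2\|\phi\|_\infty\ge\delta_k^2D^{-1/2}\|\phi\|_2.$$
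By the min–max principle, $a_i\ge\delta_k^4/D\ge D\eta$ for all $i>|\Lambda_R|$. Therefore
$$G(0)=\prod_i\frac{a_i}{a_i+\eta}\ge\delta_{k+1}^{2|\Lambda_R|}(1+1/D)^{-D}\ge e^{-CR^{d+1}}.$$
Lemma 8 and (7) now give $\operatorname{mes}(F\cap\Delta)\le ChR^{d+1}e^{-cR^2}$. Since $R\ge L_{k+1}$, this proves (5). ∎

## 5. Proof of Theorem 1

Let $\omega\in\Omega$. Every nonzero tempered solution of $H_x\psi=E\psi$ with $E\in\mathcal E$ has a $\mu$-peak $n_0$. By (P$_k$),
$$\sigma_k(x+n_0\omega,E)\le\delta_k\qquad\text{for all }k\ge1.\tag{8}$$

By the Shnol–Berezanskii theorem, such a solution exists for spectrally almost every $E$. We recall the reason. Let $\nu_{ln}$ be the matrix entries of the spectral measure of $H_x$, and let $\nu=\sum_n(1+|n|)^{-2d}\nu_{nn}$. For $\nu$-almost every $E$, the matrix $\Psi_{ln}=(d\nu_{ln}/d\nu)(E)$ is positive semidefinite and satisfies $\sum_n(1+|n|)^{-2d}\Psi_{nn}=1$ and $H_x\Psi=E\Psi$. Any nonzero column is a tempered solution.

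### (a) Localization

Fix $\theta$ and $n_0\in\mathbb Z^d$, and put $x(\omega)=\{\theta+n_0\omega\}$. Consider the set of double resonances
$$S=\{(\omega,x')\in[0,1]^{2d}:\ \exists E,\ (\omega,x(\omega),E)\in Z_k\text{ and }(\omega,x(\omega)+x',E)\in Z_k\}.$$
For large $k$ it has complexity at most $B=L_{k+1}^{C_1}$, for an integer $C_1=C_1(d)$.

Let $\omega\in\Omega$ and $\Lambda=\Lambda_{L_{k+1}}$. By (2), any $E$ in the definition of $S$ is within $3\delta_k$ of one of the $|\Lambda|$ eigenvalues $E'$ of the Hermitian matrix $1_\Lambda H_{x(\omega)}1_\Lambda$. Then $\sigma_k(x(\omega)+x',E')\le6\delta_k$. By (W$_k$), the fibre $S_\omega$ contains no axis-parallel segment of length $h=|\Lambda|\delta_{k-1}^6$.

Put $R=B^{p^d}$. Apply Proposition 5 with $m=1$ and $N=R^{4b}$, together with Lemma 4(1). The exceptional measures are summable in $k$. By Borel–Cantelli, almost every $\omega\in\Omega$ has the following property for every $n_0$, all sufficiently large $k$, and all $E$:

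> If $n_0$ is $k$-resonant for $(\theta,E)$, then no site $n_0+n$ with $R<|n|\le R^{4b}$ is $k$-resonant.

Fix such an $\omega$. Let $\psi\ne0$ be a tempered solution of $H_\theta\psi=E\psi$ with $E\in\mathcal E$, and let $n_0$ be a $\mu$-peak. By (8), $n_0$ is $k$-resonant for every $k$. For large $k$, Lemma 7 with $\tau=0$ and $r=|n|$ gives
$$\frac{|\psi(n_0+n)|}{|\psi(n_0)|}\le e^{2\rho R^\gamma-\mu_k|n|^\gamma}\le e^{-\mu|n|^\gamma}\qquad\text{for }R^2\le|n|\le R^{2b}.$$
Passing from $k$ to $k+1$ replaces $R$ by $R^b$, so these ranges cover all large $|n|$.

Thus every such solution, and in particular every eigenfunction, decays as claimed. It follows that spectrally almost every $E$ is an eigenvalue. There are only countably many eigenvalues, so the spectrum is pure point. ∎

### (b) Measure of the spectrum

The spectrum $\Sigma$ of $H_x$ does not depend on $x$, because the points $n\omega$ are dense in $\mathbb T^d$ and $H_x$ is norm continuous in $x$. Put
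$$Y_k=\{E:\exists x,\ (\omega,x,E)\in Z_k\},\qquad\Sigma_k=\Sigma+[-3\delta_k,3\delta_k].$$
By (8), $\min_x\sigma_k(x,E)\le\delta_k$ on a dense subset of $\Sigma$, and hence on all of $\Sigma$. Conversely, $\operatorname{dist}(E,\Sigma)\le\sigma_k(x,E)$ for all $x,E$. So (2) gives
$$\Sigma\subset Y_k\subset\Sigma_k.$$
By (S1), $Y_{k+1}$ has at most $L_{k+2}^C$ components. Thickening it by $3\delta_k$ gives
$$\operatorname{mes}\Sigma_k\le\operatorname{mes}Y_{k+1}+6L_{k+2}^C\delta_k\le\operatorname{mes}\Sigma_{k+1}+6L_{k+2}^C\delta_k.$$
The errors sum to at most $\varepsilon$, and $\operatorname{mes}\Sigma_k\to\operatorname{mes}\Sigma$ because $\Sigma$ is compact. Finally, testing with the unit vector at $0$ and using (1) shows that $\Sigma_1\supset f(\mathbb T^d)$. ∎

### (c) The dual operator

The function $f(x)=g(x_1+\dots+x_d)$ is nonconstant on every coordinate circle, so the preceding results apply. For $u\in\ell^2(\mathbb Z)$, set
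$$U(t)=\sum_\ell u_\ell e^{2\pi i\ell t},\qquad\psi_t(n)=\overline{e^{2\pi in\cdot y}\,U(t+n\cdot\omega)}.$$
Since $\int\sum_n(1+|n|)^{-2d}|\psi_t(n)|^2\,dt<\infty$, the sequence $\psi_t$ is tempered for almost every $t$. The Fourier series of $\widehat H_yu$ is
$$g(t)U(t)+\lambda\sum_n\hat v_ne^{2\pi in\cdot y}U(t+n\cdot\omega).$$
Hence the map $u\mapsto\psi_t$ intertwines $\widehat H_y$ with $H_{te_1}$.

Suppose $\widehat H_yu=Eu$ with $u\ne0$. Then $E\in\mathcal E$. For a set of $t$ of positive measure, $\psi_t$ is a nonzero tempered solution of $H_{te_1}\psi=E\psi$. Each such $t$ satisfies (8) with $x=te_1$ and some $n_0$. But for each $n_0$, the estimates (W$_k$) show that (8) holds only for a null set of $t$. This contradiction shows that $\widehat H_y$ has no eigenvalues.

Now let $u$ depend on $y$, and integrate the formula for $\psi_t(n)$ over $y$. By Parseval, this defines an antiunitary map $L^2(\mathbb T^d\times\mathbb Z)\to L^2(\mathbb T\times\mathbb Z^d)$. It intertwines $\int^\oplus\widehat H_y\,dy$ with $\int^\oplus H_{te_1}\,dt$; this is Aubry duality. By the rational independence of $1,\omega_1,\dots,\omega_d$, both families have phase-independent spectrum. Hence $\operatorname{spec}\widehat H_y=\Sigma$, and (b) gives the bound on its measure. ∎
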